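# Dissipative Josephson Current of a Single Quantum Channel at Low Voltage and Arbitrary Transparency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the low-voltage asymptotics of the zero-temperature dc current and of every cosine harmonic of the ac current in a short superconducting channel, with errors controlled uniformly in the transparency $0<D\le1$. A single formula covers Landau-Zener tunneling, multiparticle tunneling, and the crossover between them at $eV\sim D\Delta$, which is governed by a universal function. For $eV\ll D\Delta$ we obtain the expansion through first order in $eV/D\Delta$, including the line shape of the high-order subharmonic gap structure. Its dominant oscillation has phase $2\pi(\Delta+\bar E)/eV$, where $\bar E$ is the phase-averaged Andreev energy. The ratio of the first cosine coefficient to the dc current tends to $1-4/(3D)$.

---

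Since the mid-1990s, multiple Andreev reflection (MAR) [1] in a short channel has been described by recurrence relations valid at any voltage $V$ and transparency $D$ [2–4]. Their analytical control at low voltage, where the number of reflections diverges, has remained partial. Averin and Bardas [2] described the limit $R=1-D\ll1$ by a Landau-Zener transition with probability $\exp(-\pi R\Delta/eV)$. Bratus' *et al.* [5] treated general $D$ quasiclassically and found the exponent that replaces this one. Recent work has added perturbation theory in $R$ [6], interference of the Andreev levels [7], and the dissipative contribution of the gap edges [8,9]. These low-voltage approximations need $eV\ll D\Delta$. To our knowledge they have no error bounds, and they do not resolve the subharmonic structure at intermediate $D$.

Here we remove these limitations for the whole dissipative part of the current. We first state two asymptotic formulas, Eqs. (6) and (7), and then prove them from the exact scattering equations.

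We use the model of Ref. [2]: one short channel between identical superconductors, at constant $V>0$ and zero temperature, without inelastic relaxation. The current is $\sum_kI_ke^{ik\varphi}$, where $\varphi$ is the Josephson phase. Its dissipative part is $I_0+2\sum_{k>0}\mathrm{Re}I_k\cos k\varphi$. Energies are measured in units of $\Delta$, and

$$v=eV/\Delta,\quad \lambda=v/D,\quad r=\sqrt R,\quad t=\sqrt D,\quad s=\sqrt{1-\epsilon^2},\quad c=s/t .$$

The root $s$ is positive in the gap and is continued through the upper half-plane.

A quasiparticle moves on a ladder of energies with spacing $v$. It is Andreev reflected or absorbed at the rungs, and scattered by the channel on the links between them. Multiply the amplitudes of Ref. [2] that arrive at rung $m$ from below and from above by $i^m$ and $-i^{-m}$, respectively. A rung then passes a wave in either direction with amplitude $\alpha=s+i\epsilon$. Every link has transmission amplitude $t$ and reflection amplitude $ir$.

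The transfer matrix of a link is $(1-r\sigma_y)/t$. Splitting it into two equal factors, we find for the up- and down-moving amplitudes $\Psi$ at the middle of the links

$$\Psi(\epsilon+v/2)=U(\epsilon)\Psi(\epsilon-v/2),\qquad U=c-rc\,\sigma_y+i\epsilon\,\sigma_z . \tag{1}$$

The probability flux is $\Psi^\dagger\sigma_z\Psi$. Inside the gap $U\in SU(1,1)$, and Eq. (1) is invariant under time reversal, $\Psi\to\sigma_x\Psi^*$. At all real energies it is invariant under the reflection $\Psi(\omega)\to\sigma_y\Psi^*(-\omega)$.

Each rung with $|\epsilon|>1$ is a source of intensity $1-|\alpha|^2$ in each direction, and it is occupied if $\epsilon<-1$. Let $\Psi_j$ be the wave produced by source $j$. With the sum over sources taken first, the current of Ref. [2] reads

$$\mathrm{Re}I_k=(-1)^k\frac{e\Delta}{\pi\hbar}\int d\omega\sum_{j\ \rm occupied}\mathrm{Re}\,\Psi_j^\dagger(\omega+kv)\sigma_z\Psi_j(\omega-kv). \tag{2}$$

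No separate Ohmic term is needed with this order of summation.

To state the results, let $K$ and $E$ be the complete elliptic integrals as functions of the parameter, and let $T_k$ be the Chebyshev polynomials. Define $I_*=2e\Delta/\pi\hbar$ and

$$p=\exp\Big\{-\frac4v\,[K(R)-E(R)]\Big\},\qquad H_k(D)=\int_0^1T_k\Big(1-\frac{2(1-x^2)}D\Big)dx . \tag{3}$$

In particular, $H_0=1$ and $H_1=1-4/(3D)$. Next define the continued fraction

$$d(z)=q(z)-\cfrac1{q(z+1)-\cfrac1{q(z+2)-\cdots}},\qquad q(z)=\sqrt{-8\lambda z}, \tag{4}$$

where $\sqrt{-z}=-i\sqrt z$ for $z>0$. For $x<1$, and with $Z=n+\frac12-x$, put

$$Q(\lambda,x)=\lim_{n\to\infty}\frac{2|\mathrm{Im}\,d(x)|\,(8\lambda Z)^{Z-1/(4\lambda)}e^{-Z}}{\prod_{j=0}^n|d(x-j)|^2},\qquad F(\lambda,y)=\int_0^1Q(\lambda,x)Q(\lambda,-y-x)\,dx . \tag{5}$$

The function $Q$ has period 1 in $x$, because $\mathrm{Im}\,d(x-1)=\mathrm{Im}\,d(x)/|d(x)|^2$, and we extend it periodically.

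Our first result is that, for each fixed $k\ge0$ and $v\to0$,

$$\mathrm{Re}I_k=I_*\,p\,F(\lambda,2/v)\,\big[H_k(D)+o(D^{-k})\big]\quad\text{uniformly in }0<D\le1. \tag{6}$$

The second is that, for $\lambda\to0$ and again uniformly in $D$,

$$\mathrm{Re}I_k=I_*\,p\,\big[(1+\delta_1+\delta_2)H_k(D)+c_0D^{1/3}v^{2/3}+O(D^{-k}\lambda^{5/4})\big]. \tag{7}$$

Here $c_0=(9/32)^{1/3}\Gamma(5/3)$, and

$$\delta_1=-\frac23vRD\,K''(R),\qquad \delta_2=-\frac{4Rv}{\pi^2D}\sum_{m=1,3,5,\dots}\frac1{m^3}\sin\frac{2\pi(m+\bar E)}v . \tag{8}$$

The quantity $\bar E=(2/\pi)E(D)$ is the phase average of the Andreev energy $[1-D\sin^2(\varphi/2)]^{1/2}$. Both $\delta_1$ and $\delta_2$ are $O(\lambda)$.

The term $\delta_2$ is the subharmonic gap structure at high order. It is weakly singular at $v=2/n$, but its first Fourier term is 27 times larger than the next. Successive maxima are therefore spaced in $1/V$ by approximately $e/[\Delta(1+\bar E)]$, rather than $e/2\Delta$. Equation (6) also shows that the cosine coefficient $\mathrm{Re}I_1$ is negative at low voltage for every $D$. For small $D$ its magnitude exceeds the dc current by the factor $4/(3D)$.

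We begin the proof by reducing Eq. (2) to transmission across the gap. Let $\mathsf S$ map the amplitudes leaving the rungs to those arriving, let $\mathsf A$ describe Andreev reflection, and put $\mathsf G=(1-\mathsf{AS})^{-1}$. The inverse exists because $\mathsf A$ is compact, and a normalizable source-free solution must vanish on the absorbing rungs and hence everywhere.

Suppose that all sources were occupied. Their correlation matrix would be $1-\mathsf{AA}^\dagger$, and that of the leaving amplitudes would be $\mathsf G+\mathsf G^\dagger-1$. Since $\mathsf S$ and $\mathsf A$ are symmetric, the arriving amplitudes would have the complex conjugate correlation matrix. The form in Eq. (2) is the difference of corresponding elements of these two matrices, so its real part would vanish. For $\omega<0$ we may therefore sum over the empty sources instead, with the opposite sign.

Let $\psi_\pm$ be the solutions of Eq. (1) that decay at $\pm\infty$ and carry flux $\pm1$ in the gap. Above the occupied rungs, every occupied source produces a multiple of $\psi_+$. Let $\rho_\pm$ be the reflection amplitudes of the two half-ladders, seen from a link in the gap. By unitarity the lower half emits the intensity $1-|\rho_-|^2$, so the total transmitted flux is

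$$\mathcal P=\frac{(1-|\rho_+|^2)(1-|\rho_-|^2)}{|1-\rho_+\rho_-|^2}=|\det(\psi_+,\psi_-)|^{-2}.$$

This is a $v$-periodic function of the link energy $\omega$. The reflection symmetry shows that $\omega<0$ and $\omega>0$ contribute equally. Thus, for $(k+1)v<1$, we have exactly

$$\mathrm{Re}I_k=I_*\int_0^\infty\mathcal P\,G_k\,d\omega,\qquad G_k=(-1)^k\,\mathrm{Re}\,\psi_+^\dagger(\omega+kv)\sigma_z\psi_+(\omega-kv). \tag{9}$$

For $\omega+kv<1$, the product $\Pi$ of the $2k$ matrices $U$ between these two links belongs to $SU(1,1)$. Hence $\Pi^\dagger\sigma_z+\sigma_z\Pi=\sigma_z\,\mathrm{tr}\,\Pi$, and

$$G_k=\tfrac12(-1)^k\,\mathrm{tr}\,\Pi=T_k\big(1-2c^2(\omega)\big)+O(v^{1/2}D^{-k}). \tag{10}$$

The error estimate follows from the Hölder continuity of $s$. The trace is even in the rung spacing, because $U^T=\sigma_zU\sigma_z$. So for $\omega\le1-2kv$ the error is also $O(v^2D^{-k}(1-\omega)^{-3/2})$.

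Write $\langle\cdot\rangle$ for the average over a period. For a function $B$ of bounded variation, summing over periods gives

$$\Big|\int(\mathcal P-\langle\mathcal P\rangle)B\,d\omega\Big|\le Cv\,\big\langle|\mathcal P-\langle\mathcal P\rangle|\big\rangle\,(\sup|B|+\mathrm{Var}\,B). \tag{11}$$

Here and below $C$ denotes constants independent of $v$ and $D$.

We shall also use the components $f,g$ defined by $\sqrt2\,\Psi=f\,(1,-i)^T+g\,(-i,1)^T$. The flux is then $2\,\mathrm{Im}f^*g$. If $n$ labels the link just below a rung, Eq. (1) becomes

$$f_n=c(1-r)f_{n+1}-\epsilon g_{n+1},\qquad g_n=\epsilon f_{n+1}+c(1+r)g_{n+1}. \tag{12}$$

Above the gap this map preserves the property that $y=-g/f$ is negative imaginary, so $\psi_+$ has this property. The terms in each sum then have equal phases. It follows that $|f_n|+|g_n|$ decreases with $n$, and that it drops by at least a factor of 2 every two steps once $|c|\ge1$. This will control the tail of the integral (9).

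We now take $\lambda$ small and prove Eq. (7). The first step is to construct approximate modes. Write $U=e^{-\gamma\sigma_x}e^{i\theta\sigma_z}e^{\gamma\sigma_x}$, where $\cos\theta=c$ and $\tanh2\gamma=rc/\epsilon$. Then

$$\theta'=\frac{\epsilon}{s\sqrt{\epsilon^2-R}},\qquad \gamma'=-\frac{rt}{2s(\epsilon^2-R)},\qquad \cot\theta=\frac s{\sqrt{\epsilon^2-R}} . \tag{13}$$

We take $0<\theta<\pi/2$ and $\gamma$ real on $r<\epsilon<1$, and continue both through the upper half-plane, where $\mathrm{Im}\,\theta>0$. They are again real on $-1<\epsilon<-r$. In the minigap $|\epsilon|<r$, $\theta$ is imaginary and $\mathrm{Im}\,\gamma=-\pi/4$.

Let $\ell$ be the distance from $\epsilon$ to the points $\pm r,\pm1$, and put

$$u=v|\gamma'|(1+|\cot\theta|),\qquad w=v(1+|\cot\theta|)/\ell .$$

For $|\epsilon|\le3$, Eq. (13) gives $|\theta'|,|\gamma'|\le C/\ell$, so $u\le Cw$.

Denote the shift $\epsilon\to\epsilon+v$ by a hat. The amplitude $\phi(\epsilon)=e^{\gamma\sigma_x}\Psi(\epsilon-v/2)$ obeys $\hat\phi=e^{\delta\sigma_x}e^{i\theta\sigma_z}\phi$, where $\delta=\hat\gamma-\gamma$. With $\eta=\tanh\delta$ and $\mu=e^{2i\theta}$, the ratio $\rho=\phi_2/\phi_1$ satisfies

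$$\rho=\mu\frac{\hat\rho-\eta}{1-\eta\hat\rho},\qquad\text{or equivalently}\qquad \rho=\frac{\mu(\hat\rho-\rho-\eta)+\eta\rho\hat\rho}{1-\mu}. \tag{14}$$

Iterate the second form $N$ times, starting from $\rho=0$. On a disk of radius $\ell/2$ the quantities $\ell,u,w$ vary by bounded factors. By Cauchy's estimate, each iteration therefore multiplies the residual by $O(w)$. The result is

$$\rho_N=\tfrac12v\gamma'(1-i\cot\theta)+O(uw). \tag{15}$$

The replacement $\theta\to-\theta$ gives a corresponding approximate solution $\tilde\rho_N$ for $\phi_1/\phi_2$. Define $\chi$ by

$$\phi=J^{-1/2}\begin{pmatrix}1&\tilde\rho_N\\ \rho_N&1\end{pmatrix}\chi,\qquad J=1-\rho_N\tilde\rho_N .$$

Wherever $w$ is small and $\mathrm{Im}\,\theta\ge-C$, matrix multiplication gives

$$\begin{aligned}\hat\chi&=\big[e^{i\Theta\sigma_z}+O(w^Ne^{\mathrm{Im}\,\theta})\big]\chi,\\ \Theta&=\theta+i\ln\big[(J/\hat J)^{1/2}(1-\eta\hat\rho_N)\cosh\delta\big]=\theta-\tfrac12v^2\gamma'^2\cot\theta+O(u^2w).\end{aligned} \tag{16}$$

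On the real intervals $r<|\epsilon|<1$ the map $\Psi\to\chi$ belongs to $SU(1,1)$. The truncated Euler-Maclaurin series $S=v^{-1}\int\Theta\,d\epsilon-\Theta/2+v\Theta'/12-\cdots$ satisfies $\hat S-S=\Theta+O(w^N)$. We fix $N$ large. The exponents in the bounds $\lambda^{-C}$ below do not depend on $N$.

These modes fail at the turning points $\pm r$, which merge as $R\to0$. We avoid them by passing into the complex plane. Put $b=\sqrt{1-D/2}$, so that $\theta(b)=\pi/4$, and put $h=D/20$. Let $M(\xi)$ be the exact transfer matrix for $\chi$ from $\epsilon_1=-b+\xi$ to $\epsilon_2=\epsilon_1+nv$, with $n$ fixed so that $\epsilon_2=b+\xi+O(v)$. It is analytic for $|\mathrm{Re}\,\xi|\le2v$, $|\mathrm{Im}\,\xi|\le h$.

We continue the modes along the vertical segments through $\pm b$ and along the horizontal segment at height $h$ that joins them. On this contour $w\le C\lambda$, and $v^{-1}\int w^j|d\epsilon|=O(\lambda^{j-1})$ for $j\ge2$. With $\mathcal S=S(\epsilon_2)-S(\epsilon_1)$, we claim that for real $\xi$

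$$\mathcal M(\xi)\equiv e^{i\mathcal S}M_{22}=1+O(\lambda^3). \tag{17}$$

If $R\ge\lambda^{1/4}$, the claim also holds with $-b$ replaced by $0$. On the vertical segment through $0$ we then have $w\le Cv/R$ and $v^{-1}\int w^2|d\epsilon|\le Cv/R^{3/2}\le C\lambda^{5/8}$. The proof of both versions uses three estimates.

First, $\|M\|\le\lambda^{-C}e^{\mathrm{Im}\,\mathcal S}$ for $\mathrm{Im}\,\xi\ge0$. Indeed, each step for $\phi$ has norm at most $e^{|\delta|+\mathrm{Im}\,\theta}$. Outside the disks $\ell<2v$, Eq. (13) gives $\sum|\delta|=O(\ln\lambda^{-1})$ and $|\cosh2\gamma|^2=D|\epsilon^2/(\epsilon^2-R)|\le C/\lambda$. The $O(1)$ rungs inside these disks have bounded $U$, so they cost only a power of $\lambda$. The trapezoid rule, with $|\theta''|\le C/\ell^2$, gives $\sum\mathrm{Im}\,\theta=\mathrm{Im}\,\mathcal S+O(1)$.

For $\mathrm{Im}\,\xi<0$, time reversal gives the same bound with $\mathcal S(\xi^*)$ in place of $\mathcal S(\xi)$. Since $v\,\mathrm{Re}\,\mathcal S'=\mathrm{Re}[\theta(\epsilon_2)-\theta(\epsilon_1)]+O(w)<3\pi/4$, we obtain

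$$|\mathcal M(\xi)|\le\lambda^{-C}\max\{1,\ e^{-3\pi\,\mathrm{Im}\,\xi/2v}\}. \tag{18}$$

Second, the shift $\xi\to\xi+v$ removes a step at the bottom and adds one at the top. By Eq. (16) it multiplies $M_{22}$ by $e^{i\Theta(\epsilon_1)-i\Theta(\epsilon_2)}$, up to a small error, and the change in $e^{i\mathcal S}$ compensates this factor. Thus $\mathcal M(\xi+v)-\mathcal M(\xi)$ obeys the bound (18) with an additional factor $\lambda^{3N/4}$. When the lower end is at $0$, its error is enhanced by $e^{2\mathrm{Im}\,\theta}\le C/D$. This is harmless because $w^N/D\le C(\lambda/R)^N$ there.

Third, at $\mathrm{Im}\,\xi=h$ every step has the form (16) with $|\mu|<1$, and the product of the $|\mu|$ is $O(e^{-1/C\lambda})$. Hence $e^{i\mathcal S}M=\mathrm{diag}(0,1)+O(\lambda^{N-1})$ on this line.

Now use Cauchy's formula

$$\mathcal M(\xi)=\frac1v\oint\frac{\mathcal M(\xi')\,d\xi'}{e^{2\pi i(\xi'-\xi)/v}-1}$$

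on the rectangle $|\mathrm{Re}\,\xi'-\xi|\le v/2$, $|\mathrm{Im}\,\xi'|\le h$. The top gives $1+O(\lambda^{N-1})$. The kernel decays downward at the rate $2\pi/v$, which is faster than the growth in Eq. (18), so the bottom is exponentially small. The two sides cancel up to $O(\lambda^{3N/4-C})$. This proves Eq. (17).

For the full interval and real $\xi$, the end terms of $S$ are real up to $O(\lambda^3)$. The imaginary parts of the integrals along the contour are

$$\mathrm{Im}\!\int\theta\,d\epsilon=\int_{-r}^r\frac{\epsilon^2\,d\epsilon}{s\sqrt{R-\epsilon^2}}=2[K(R)-E(R)],$$

$$\mathrm{Im}\!\int\gamma'^2\cot\theta\,d\epsilon=\frac{RD}3\,\partial_R^2\,\mathrm{Im}\!\int\frac{d\epsilon}{s\sqrt{\epsilon^2-R}}=-\frac23RD\,K''(R).$$

Therefore

$$e^{-2\mathrm{Im}\,\mathcal S}=p\,[1+\delta_1+O(\lambda^2)]. \tag{19}$$

We turn to the reflection from the gap edge. Let $\nu_+=\chi_2/\chi_1$ for $\psi_+$, and $\nu_-=\chi_1/\chi_2$ for $\psi_-$. Since $|\alpha|\le1$ for $\mathrm{Im}\,\epsilon\ge0$, the ratio $\Psi_2/\Psi_1$ for $\psi_+$ is analytic in the upper half-plane, continuous up to the real axis, and bounded by 1. Near the vertical segment through $b$, and near $\epsilon=1+D$, we have $|\tanh\gamma|<2/3$. So $\nu_+$ is bounded at these places for $\mathrm{Im}\,\epsilon\ge0$. The same holds for $\nu_-$ near $-b$.

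Put $\epsilon=1+vz$, $\kappa=r\sqrt{\lambda/2}$, and $L=\lambda^{-1/6}$. Between $b$ and $1+D$, for $|z|\ge L$, we have $w\le C/|z|$ and $u\le C(\lambda/|z|)^{1/2}$. Equation (16) then gives $\nu_+=e^{2i\Theta}\hat\nu_++O(|z|^{-N})$. As we descend from $1+D$, the initial value is damped by $e^{-1/C\lambda}$. Hence $\rho=\rho_N+O(\lambda)$ for $L\le z\le\lambda^{-1/2}$.

For $|z|\le L+1$ we have $\mu=-1+O(\sqrt{\lambda L})$ and $\eta=\kappa\eta_0+O(\lambda)$, where $\eta_0(z)=\sqrt{-z-1}-\sqrt{-z}$. The linearized form of Eq. (14) is solved by $\kappa Y_\pm$, with

$$Y_+=\sum_{j\ge0}(-1)^j\eta_0(z+j),\qquad Y_-=-\sum_{j<0}(-1)^j\eta_0(z+j).$$

At $z\simeq\pm L$, Eq. (15) shows that $\kappa Y_\pm$ agrees with $\rho_N$ within $O(\lambda^{1/2}L^{-3/2})=O(\lambda^{3/4})$. Each of the $O(L)$ steps in between adds $O(\lambda L^{1/2})$ to $\rho-\kappa Y_+$ and multiplies the previous error by a factor of modulus $1+O(\sqrt{\lambda L})$. Thus $\rho=\kappa Y_++O(\lambda^{3/4})$ throughout this region.

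At $z\simeq-L$ this gives $\nu_+=\kappa Y+O(\lambda^{3/4})$, where $Y=Y_+-Y_-$ is antiperiodic. For $\mathrm{Im}\,z>0$ we can write

$$\sqrt{-z}=\frac{e^{-i\pi/4}}{2\sqrt\pi}\int_0^\infty(1-e^{iz\tau})\,\tau^{-3/2}d\tau .$$

Poisson summation then yields a series that extends continuously to real $z$:

$$Y(z)=\frac2\pi e^{-i\pi/4}\sum_{m=1,3,\dots}m^{-3/2}e^{i\pi mz}. \tag{20}$$

The remaining descent to $\epsilon_2$ multiplies $\nu_+$ by $\prod e^{2i\Theta}$, and $\sum|\Theta-\theta|=O(\lambda\ln\lambda^{-1})$. Put $\vartheta=\pi/2-\theta$. The trapezoid rule for $\sum\vartheta$ up to the gap edge has error $O(\lambda^{1/2})$, and the rungs with $-L<z<0$ contribute $O(\lambda^{1/4})$ to this sum. Therefore

$$\nu_+(\epsilon_2)=\kappa\,Y\Big(\frac{\epsilon_2-1}v\Big)\exp\Big[-\frac{2i}v\int_{\epsilon_2}^1\vartheta\,d\epsilon-i\vartheta(\epsilon_2)\Big]+O(\lambda^{3/4}). \tag{21}$$

The reflection symmetry maps the $\chi$ bases at the two ends onto each other up to $O(\lambda)$. So it gives the corresponding result for $\nu_-$.

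We can now average the transmission probability. In the $\chi$ basis it is

$$\mathcal P=e^{-2\mathrm{Im}\,\mathcal S}\,\frac{(1-|\nu_+|^2)(1-|\nu_-|^2)}{|W|^2},\qquad W=e^{i\mathcal S}\,(-\nu_+,\,1)\,M\begin{pmatrix}\nu_-\\1\end{pmatrix}. \tag{22}$$

For real $\xi$ we have $M\in SU(1,1)$, so Eqs. (17) and (21) give

$$1-W=\nu_+M_{12}/M_{22}-\nu_-M_{21}/M_{22}+O(\lambda)=O(\lambda^{1/2}).$$

In particular, $\mathcal P=p\,[1+O(\lambda^{1/2})]$.

The terms of order $\lambda^{1/2}$ disappear on averaging. The function $W$ is analytic for $0<\mathrm{Im}\,\xi\le h$. By the three estimates above, it is bounded by $\lambda^{-C}$, is periodic up to $O(\lambda^{N-C})$, and equals $1+O(\lambda^{N-1})$ at $\mathrm{Im}\,\xi=h$. Shifting the contour upward shows that both $\langle W\rangle$ and $\langle W^2\rangle$ equal $1+O(\lambda^3)$. Expanding Eq. (22), we find

$$e^{2\mathrm{Im}\,\mathcal S}\langle\mathcal P\rangle=1+\big\langle|1-W|^2-|\nu_+|^2-|\nu_-|^2\big\rangle+O(\lambda^{3/2}). \tag{23}$$

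If $R\le\lambda^{1/4}$, the average on the right and $\delta_2$ are both $O(\lambda^{5/4})$, by Eq. (21).

If $R>\lambda^{1/4}$, we need the reflection amplitude $M_{12}/M_{22}$ of the minigap. Write $M=M'M''$, splitting the product at a rung near $0$. Then

$$\frac{M_{12}}{M_{22}}-\frac{M'_{12}}{M'_{22}}=\frac{M''_{12}}{M_{22}M'_{22}} .$$

The norm bound and Eq. (17) show that this difference is $O(\lambda^{-C}e^{-R/Cv})$, which is negligible.

In the minigap $\rho_N$ and $\tilde\rho_N$ are real and $\mathrm{Im}\,\gamma=-\pi/4$. The state $\chi=(0,e^{-i\pi/4})^T$ is therefore invariant under time reversal. At $\epsilon_2$ time reversal acts as $\chi\to\sigma_x\chi^*$, so $M'_{12}=i(M'_{22})^*$. The second version of Eq. (17) now gives

$$\frac{M_{12}}{M_{22}}=i\exp\Big[\frac{2i}v\int_r^{\epsilon_2}\theta\,d\epsilon-i\theta(\epsilon_2)\Big]+O(\lambda^{5/8}).$$

We combine this with Eqs. (20) and (21), using $\int_r^1\theta\,d\epsilon=\pi(1-\bar E)/2$. Up to $O(\lambda^{3/4})$, the round-trip amplitude $\nu_+M_{12}/M_{22}$ equals

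$$\zeta(\epsilon)=\frac{2\kappa}\pi\,e^{-i\pi/4+i\pi(1-\bar E)/v}\sum_{m=1,3,\dots}m^{-3/2}e^{i\pi(m+1)(\epsilon-1)/v}, \tag{24}$$

where $\epsilon$ is any rung of the ladder. By reflection, the round trip at the lower edge has amplitude $\zeta^*(-\epsilon)$. The average in Eq. (23) is thus $2\,\mathrm{Re}\langle\zeta(\epsilon)\zeta(-\epsilon)\rangle+O(\lambda^{5/4})$, and Eq. (24) shows that this cross term is exactly $\delta_2$. For all $R$ we have obtained

$$\langle\mathcal P\rangle=p\,[1+\delta_1+\delta_2+O(\lambda^{5/4})]. \tag{25}$$

It remains to integrate the weight $G_k$. For $-C\le z\le\lambda^{-1/2}$ we have $\rho,\eta=O(\lambda^{1/2})$ and $\gamma^2=O(\lambda(1+|z|))$. Hence $|\phi_1|^2=1+O(\lambda)$ at the lower end of this range, and each step multiplies $\phi_1$ by $e^{i\theta}[1+O(\lambda)]$. For a link at $\omega=1+vz$ it follows that

$$G_k=e^{-\Lambda(z+k)-\Lambda(z-k)}\,[1+O(\lambda(1+|z|))]. \tag{26}$$

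Here $\Lambda(z)$ is the sum of $\mathrm{Im}\,\theta$ over the rungs between the gap edge and the link at $z$, and it vanishes for $z\le0$.

Above the edge, $\mathrm{Im}\,\theta=\sqrt{2\lambda z}\,[1+O(\lambda z)]$. Euler-Maclaurin summation gives, for $z\ge0$,

$$\Lambda(z)=\sqrt{2\lambda}\,\Big[\tfrac23z^{3/2}+\zeta_H\big(-\tfrac12,\{z-\tfrac12\}\big)+O\big((1+z)^{-1/2}+\lambda z^{5/2}\big)\Big].$$

The Hurwitz function $\zeta_H$ of the fractional part is bounded and has zero mean. The region $z>\lambda^{-1/2}$ is negligible, by Eq. (26) and the decay established after Eq. (12). Using Eq. (11) and $\mathcal P/\langle\mathcal P\rangle=1+O(\lambda^{1/2})$, we obtain

$$\int_1^\infty\frac{\mathcal P\,G_k}{\langle\mathcal P\rangle}\,d\omega=v\int_0^\infty e^{-\frac43\sqrt{2\lambda}\,z^{3/2}}dz+O(v\lambda^{1/3})=c_0D^{1/3}v^{2/3}+O(\lambda^{4/3}).$$

On $1-2kv<\omega<1$, both $G_k$ and $T_k(1-2c^2)$ equal $1+O(\lambda^{1/2})$. Below this interval we use the sharper form of Eq. (10). With Eq. (11), the integral of $\mathcal PG_k$ over $0<\omega<1$ is then $\langle\mathcal P\rangle[H_k+O(D^{-k}v\lambda^{1/2})]$. Together with Eq. (25), this proves Eq. (7).

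We next prove Eq. (6) for $\lambda\ge\lambda_0$, with any fixed $\lambda_0>0$. Constants may now depend on $\lambda_0$. In this range $D\to0$, and the discreteness of the ladder matters at the gap edges. Equation (12) gives

$$y_n=\frac{c(1+r)}\epsilon-\frac{\epsilon^{-2}}{y_{n+1}+c(1-r)/\epsilon}. \tag{27}$$

For bounded $z$ we have $c(1+r)=q(z)[1+O(v)]$ and $c(1-r)=O(v\lambda^{-1/2})$. So Eq. (27) tends to the relation $d(z)=q(z)-1/d(z+1)$ that defines Eq. (4). We must show that the convergence is uniform, even for large $\lambda$ and near the thresholds.

Let $x\in[-\frac12,\frac12)$ be the position of the rung closest to the edge. We write $\asymp$ for two-sided bounds up to constants. For any fixed $Z$,

$$|d(x)|\asymp|q(x)|+\lambda^{-1/2},\qquad |d(z)|\asymp\lambda^{1/2}\ \text{ at the other rungs with }|z|\le Z. \tag{28}$$

For $z>x$, the fraction (4) is $-i$ times a convergent fraction with positive terms, which gives Eq. (28) there. At $x$, the term $-1/d(x+1)$ is negative imaginary, while $q(x)$ is real or negative imaginary. This gives the first bound, and also $|\mathrm{Im}\,d(x)|\ge\lambda^{-1/2}/C$.

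Below $x$ we use $\mathrm{Im}\,d(z-1)=\mathrm{Im}\,d(z)/|d(z)|^2$. For bounded $\lambda$, this identity keeps $|d|$ bounded away from $0$ and $\infty$ over any fixed number of steps. For large $\lambda$, either $1/|d(x)|\le q(x-1)/2$, or the identity gives $|\mathrm{Im}\,d(x-1)|\ge\lambda^{1/2}/C$. In both cases $|d(x-1)|\asymp\lambda^{1/2}$, and further down $d=q+O(\lambda^{-1/2})$.

We also need $|d(z)|\ge q(z)/2$ for all $z\le-C$. For large $\lambda$ this has just been shown. For bounded $\lambda$, consider the rungs with $q\ge4$. As long as $|d|<1/2$, each step multiplies $|\mathrm{Im}\,d|$ by at least 4, so this can last only a bounded number of steps. After that $|d|\ge q-2\ge q/2$ at every rung.

It follows that $\ln|d|^2=\ln(8\lambda|z|)-1/(4\lambda|z|)+O(z^{-2})$ as $z\to-\infty$. Hence the limit in Eq. (5) exists, is positive, and is reached with uniform relative error $O(1/n)$.

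At a distant rung $z>0$, both $y$ and $d$ equal $q$ up to a relative error $O(1/z)+o(1)$. A step of a positive continued fraction does not increase relative errors. Letting first $v\to0$ and then $z\to\infty$, we get $y=d\,[1+o(1)]$ at any fixed number of rungs above $x$. By Eq. (28), no later step involves a cancellation by more than a bounded factor. Thus $y=d\,[1+o(1)]$ for $|z|\le Z$, and also $\mathrm{Im}\,y=[1+o(1)]\,\mathrm{Im}\,d$ at $x$.

Normalize $\psi_+$ to unit flux. On the link at $z=-Z$, where $Z=n+\frac12-x$ is large, Eq. (12) then gives

$$|g|^2=[1+o(1)]\,\frac{\prod_{j=0}^n|d(x-j)|^2}{2|\mathrm{Im}\,d(x)|},\qquad f/g=O(Z^{-1/2}).$$

The mirror statement holds for $\psi_-$ on a link near the lower edge, with $f$ and $g$ interchanged.

Between these two links $\theta$ is imaginary, and Eq. (13) gives $\sum|\delta|=O(Z^{-1/2})$. At both ends $\mathrm{Re}\,\gamma=O(Z^{-1/2})$. The transfer matrix in the $(f,g)$ basis is therefore

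$$e^{\sum\mathrm{Im}\,\theta}\,[\mathrm{diag}(1,0)+O(Z^{-1/2})].$$

The midpoint rule replaces the sum by an integral, with error $O(1/Z)$. Thus $2\sum\mathrm{Im}\,\theta$ differs from $-\ln p$ by one missing piece at each end. As $v\to0$, this piece tends uniformly to

$$2\int_{1/(2\lambda)}^Z\mathrm{arccosh}\sqrt{2\lambda z}\,dz=\Big(Z-\frac1{4\lambda}\Big)\ln(8\lambda Z)-Z+O(1/Z).$$

We insert these results in $\mathcal P=|\det(\psi_+,\psi_-)|^{-2}$, let $v\to0$, and then let $Z\to\infty$. Uniformly in the rung energy $\epsilon$ and in $\lambda\ge\lambda_0$,

$$\mathcal P=p\;Q\Big(\lambda,\frac{\epsilon-1}v\Big)\,Q\Big(\lambda,\frac{-\epsilon-1}v\Big)\,[1+o(1)]. \tag{29}$$

Consequently $\langle\mathcal P\rangle=pF(\lambda,2/v)[1+o(1)]$.

To bound $G_k$ for $\omega+kv\ge1$, use the norm $\|\Psi\|_*=\lambda^{1/2}|f|+|g|$. On the first link above the edge, $|y|\asymp\lambda^{1/2}$ and the flux $2|fg|$ is at most 1. Hence $\|\psi_+\|_*\le C\lambda^{1/4}$ there. Higher up, $|y|\ge\lambda^{1/2}/C$, so the norm decays geometrically. Each of at most $2k$ steps downward increases it by at most $C\lambda^{1/2}$.

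Since $|\Psi^\dagger\sigma_z\Psi'|\le\lambda^{-1/2}\|\Psi\|_*\|\Psi'\|_*$, we find $|G_k|\le C\lambda^ke^{-z/C}$. This region contributes only $O(vD^{-k})\langle\mathcal P\rangle$ to the integral (9). Equations (10), (11) and (29) now give Eq. (6) for $\lambda\ge\lambda_0$.

Finally we join the two ranges. Fix a small $\lambda$ and any $y$, and let $v=2/(y+n)\to0$ with $D=v/\lambda$. Equations (25) and (29) both apply along this sequence. Since $D^2K''(R)\to1/2$ and $\bar E=1-D/4+O(D^2)$, their comparison gives, uniformly in $y$,

$$F(\lambda,y)=1-\frac\lambda3-\frac{4\lambda}{\pi^2}\sum_{m=1,3,\dots}\frac1{m^3}\sin\Big[\pi(m+1)y-\frac\pi{2\lambda}\Big]+O(\lambda^{5/4}). \tag{30}$$

For $\lambda\le\lambda_0$, Eqs. (7) and (30) therefore imply Eq. (6) with an error $O(\lambda_0+v^{2/3})D^{-k}$. Since $\lambda_0$ is arbitrary, Eq. (6) holds uniformly for $0<D\le1$. This completes the proof.

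These results can be checked against the known limits. At $D=1$ we have $H_k=1/(1-4k^2)$, and the leading term of Eq. (7) sums to the relation $(e\Delta/\hbar)|\sin(\varphi/2)|$ of Ref. [2]. In the opposite limit $\lambda\to\infty$, Eq. (5) gives

$$Q\simeq\sqrt{2/\pi x}\;\Gamma(1-x)\,(8\lambda)^{-x},\qquad 0<x<1.$$

The convolution of these square-root thresholds is a step of height 2 in $F$. The resulting current step $2I_*p$ at $eV=2\Delta/n$ agrees, for small $D$ and large $n$, with the multiparticle result $(e\Delta/\hbar)D^n(2n/4^{2n-1})(n^n/n!)^2$ of Ref. [3].

References [2,7,9] use the tunneling probability $e^{-\pi R/v}$. Since $4[K(R)-E(R)]=\pi R(1+3R/8+\cdots)$, with positive coefficients, this probability has small relative error only for $R^2\ll v$. At fixed $R>0$ it is too large by a factor exponential in $1/V$. Nor is it enough to use $p$ as the occupation of the upper Andreev level for $\varphi>\pi$. That would give only the part $\sqrt R<x<1$ of the integral $H_k$, and would miss the contribution of the minigap.

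Several ingredients are due to earlier work. We claim no priority for the exponential $p$, or for the leading quasiclassical form of the harmonics at fixed $D$, which are the subject of Ref. [5]. The $V^{2/3}$ term was found at $D=1$ in Refs. [6,8], and its $D^{1/3}$ scaling follows from the gap-edge current of Ref. [9]. The treatment of MAR as transport along the energy axis is that of Ref. [10]. Resonances at the phase-averaged Andreev energy are known in multiterminal quantum dots [11]. The iteration leading to Eq. (15) is a discrete form of the superadiabatic expansion [12], and the use of periodic analytic functions follows the complex WKB method for difference equations [13]. To our knowledge, the uniform law (6) with its crossover function, the terms (8), and the error bounds are new. We have not treated the sine harmonics, finite temperature, or relaxation, and we do not claim that the exponent $5/4$ is optimal.

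In summary, the Landau-Zener description of the dissipative current in a single channel extends to an asymptotic law valid uniformly at all transparencies. The dc current and the cosine harmonics share one tunneling factor, $pF(eV/D\Delta,\,2\Delta/eV)$, and their ratios tend to explicit polynomials in $1/D$. As $eV$ falls below $D\Delta$, the multiparticle current steps turn into the nearly sinusoidal oscillations (8), whose period measures the mean energy of the Andreev level.

---

[1] T. M. Klapwijk, G. E. Blonder, and M. Tinkham, Physica B+C **109–110**, 1657 (1982).

[2] D. Averin and A. Bardas, Phys. Rev. Lett. **75**, 1831 (1995).

[3] E. N. Bratus', V. S. Shumeiko, and G. Wendin, Phys. Rev. Lett. **74**, 2110 (1995).

[4] J. C. Cuevas, A. Martín-Rodero, and A. Levy Yeyati, Phys. Rev. B **54**, 7366 (1996).

[5] E. N. Bratus', V. S. Shumeiko, E. V. Bezuglyi, and G. Wendin, Phys. Rev. B **55**, 12666 (1997).

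[6] A. V. Galaktionov and A. D. Zaikin, Phys. Rev. B **107**, 214507 (2023).

[7] M. S. Kalenkov and A. D. Zaikin, arXiv:2607.09859 (2026).

[8] A. V. Galaktionov and A. D. Zaikin, JETP Lett. **118**, 658 (2023).

[9] M. S. Kalenkov and A. D. Zaikin, arXiv:2609.10691 (2026).

[10] G. Johansson, G. Wendin, K. N. Bratus, and V. S. Shumeiko, Superlattices Microstruct. **25**, 905 (1999); cond-mat/9811195.

[11] R. Mélin, J.-G. Caputo, K. Yang, and B. Douçot, Phys. Rev. B **95**, 085415 (2017).

[12] M. V. Berry, Proc. R. Soc. London A **429**, 61 (1990).

[13] V. S. Buslaev and A. A. Fedotov, St. Petersburg Math. J. **6**, 495 (1995).
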